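\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmNoNumber}{Theorem}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{cnv}[thm]{Convention}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\fraka}{\mathfrak{a}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\frakP}{\mathfrak{P}}
\newcommand{\tr}{{\mathrm{T}}}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}

\begin{document}

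\title[The symplectic nullcone is $F$-regular]
{A short proof that the symplectic nullcone is $F$-regular}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let the symplectic group act on several copies of its standard
representation. Pandey, Tarasova, and Walther proved that the nullcone of
this action is strongly $F$-regular in positive characteristic, has rational
singularities in characteristic zero, and has a squarefree Gr\"obner
degeneration. We give a short proof that assumes nothing about the nullcone
ideal, not even that it is radical. The primality of the ideal, which is an
input to their argument, becomes a corollary. The same tools also shorten
their proof of the corresponding theorem for varieties of complexes.
\end{abstract}

\maketitle

\section{Introduction}

When a group acts linearly on a polynomial ring $S$ over a field $\KK$, the
homogeneous invariants of positive degree generate an ideal of $S$, and the
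quotient by this ideal is called the \emph{nullcone} of the action. For the
classical groups, nullcones are close relatives of determinantal rings, and
one expects their singularities to be similarly mild.

Take $S=\KK[Y]$ for a generic $2t\times n$ matrix $Y$, on which
$\Sp_{2t}(\KK)$ acts by left multiplication, and write
$\Omega=\left(\begin{smallmatrix}0&\II\\-\II&0\end{smallmatrix}\right)$ for
the matrix of the symplectic form. For infinite $\KK$, the entries of
$Y^\tr\Omega Y$ generate the invariant ring \cite{DCP}. For any $\KK$, we
denote by $\frakP$ the ideal of $S$ that they generate, and call $S/\frakP$
the \emph{symplectic nullcone}. Our purpose is to give a simple proof of the
following theorem of Pandey, Tarasova, and Walther \cite{PTW}.

\begin{thmNoNumber}[Theorem \ref{thm:main}]
Let $t$ and $n$ be positive integers and $\KK$ a field.
\begin{enumerate}
\item For $\KK$ $F$-finite of characteristic $p>0$, the symplectic nullcone
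is strongly $F$-regular.
\item For $\KK$ of characteristic zero, it has rational singularities.
\item There is a monomial order, independent of $\KK$, for which the initial
ideal of $\frakP$ is squarefree.
\end{enumerate}
\end{thmNoNumber}

We know of two earlier proofs. The one in \cite{PTW} starts from the theorem
of Hochster, Jeffries, Pandey, and Singh that $\frakP$ is a prime of known
height \cite[Theorem 6.8]{HJPS}, which is proved with a principal radical
system. It then uses linkage, an induction on $t$ by localization, and a
monomial order verified by a long case analysis. L\H{o}rincz
\cite[Proposition 4.7]{Lor2} obtains (1) and (2) from his theorems on
collapsing homogeneous bundles \cite{Lor1}, which rest on the theory of good
filtrations. The proof below uses none of this. Apart from textbook algebra,
it quotes only the general facts about $F$-regularity collected in
Theorem~\ref{thm:quoted}.

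The last section, which is not needed for the theorem above, treats the
general linear group. Here $Y$ and $Z$ are generic matrices of sizes
$m\times t$ and $t\times n$, the nullcone ideal in $S=\KK[Y,Z]$ is $(YZ)$,
and the \emph{varieties of complexes} are defined by
\[
\frakp_{r,s}=I_{r+1}(Y)+I_{s+1}(Z)+(YZ),\qquad r,s\ge0,\quad r+s\le t,
\]
where $I_k$ denotes the ideal of size $k$ minors. In that section we do quote
the classical primality of these ideals, as \cite{PTW} does.

\begin{thmNoNumber}[Theorem \ref{thm:complexes}]
Over an $F$-finite field of characteristic $p>0$, each $S/\frakp_{r,s}$ is
strongly $F$-regular, and one Frobenius splitting of $S$ is compatible with
$(YZ)$ and all the $\frakp_{r,s}$. Over any field, these ideals have
squarefree initial ideals for a suitable order.
\end{thmNoNumber}

This is the companion result of \cite{PTW}; see also \cite{Lor1,KR,MT}. We do
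not revisit the computation of divisor class groups in \cite{PTW}.

Two observations shorten the proof of the first theorem. The main one is
Lemma~\ref{lem:key}: when a single equation is added to a compatibly split
ideal, compatibility can be checked after inverting each of two suitable
elements. This applies to $\frakP$ because only one of its generators
involves both the first and the last column of $Y$. The other is that the
required monomial order comes from explicit weights, and is verified by
completing a square (Lemma~\ref{lem:order}). We have not seen either
observation elsewhere.

The remaining ideas are borrowed. The polynomials that define our splittings,
and the initial terms they should have, are taken from \cite{PTW}. The link
between splittings and squarefree initial ideals is due to Knutson
\cite{Kn}; see also Koley and Varbaro \cite{KV}. Seccia \cite{Se} uses
induction on overlapping blocks of columns for determinantal ideals, taking
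their primality as known. Jeffries, Pandey, and Singh \cite{JPS} test the
$F$-regularity of the nilpotent cone at one large minor, as we do here.
Weight orders that give bilinear forms coprime initial terms appear in
\cite{CW,AKV}.

\section{Criteria for compatibility and $F$-regularity}

A reduced Noetherian ring $R$ of characteristic $p>0$ is \emph{$F$-finite} if
$R^{1/p}$ is a finite $R$-module. Such a ring is \emph{strongly $F$-regular}
if, for each nonzerodivisor $c$, some $R$-linear map $R^{1/p^e}\to R$ with
$e\ge1$ sends $c^{1/p^e}$ to $1$. We quote the following results of
Hochster--Huneke and Smith.

\begin{thm}\label{thm:quoted}
Let $R$ be a reduced $F$-finite ring, and $A$ a finitely generated
$\ZZ$-algebra.
\begin{enumerate}
\item \cite[Theorem 3.3]{HH} Suppose that $c\in R$ is a nonzerodivisor, that
$R_c$ is regular, and that some $R$-linear map $R^{1/p}\to R$ sends $c^{1/p}$
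to $1$. Then $R$ is strongly $F$-regular.
\item \cite[Theorem 3.1]{HH} If $R$ is a direct summand, as an $R$-module, of
a strongly $F$-regular extension ring, then $R$ is strongly $F$-regular.
\item \cite[Theorem 4.3]{Sm} If $A/pA$ is strongly $F$-regular, and hence
$F$-rational, for all large primes $p$, then $A\otimes_\ZZ\KK$ has rational
singularities for every field $\KK$ of characteristic zero.
\end{enumerate}
\end{thm}

\begin{cnv}
In this section $S$ is a standard graded polynomial ring over an $F$-finite
field of characteristic $p>0$, and $\frakm$ is the ideal of its variables. We
fix a monomial order, and write $\ini(-)$ for initial monomials and initial
ideals.
\end{cnv}

Let $I^{[p]}$ be the ideal generated by the $p$-th powers of the elements of
an ideal $I$. In $S$ we have
\begin{equation}\label{eq:flat}
(I:J)^{[p]}=I^{[p]}:J^{[p]},\qquad
(I\cap J)^{[p]}=I^{[p]}\cap J^{[p]},\qquad
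\ini(I^{[p]})=\ini(I)^{[p]}.
\end{equation}
The first two equalities hold because the Frobenius map of $S$ is flat. The
third holds because the $p$-th powers of a Gr\"obner basis again satisfy
Buchberger's criterion.

For an element $f$ of any ring of characteristic $p$, call an ideal $I$
\emph{$f$-compatible} if
\[
f^{p-1}I\subseteq I^{[p]}.
\]
This is the containment that occurs in Fedder's criterion \cite{Fe}. The next
three statements are essentially known (see \cite{Kn,KV,Gl}), and we include
their short proofs.

\begin{lem}\label{lem:basic}\leavevmode
\begin{enumerate}
\item In any ring of characteristic $p$, if $I$ is generated by $h$ elements
and $f\in I^h$, then $I$ is $f$-compatible. In particular, $(g)$ is
$f$-compatible whenever $g$ divides $f$.
\item If $I,J\subseteq S$ are $f$-compatible and $g\in S$, then $I+J$,
$I\cap J$, and $I:g$ are $f$-compatible, and $I$ is $fg$-compatible.
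\end{enumerate}
\end{lem}

\begin{proof}
A product of $h(p-1)+1$ of the generators repeats one of them at least $p$
times, which gives~(1). For the colon in (2), we have
$g^pf^{p-1}(I:g)\subseteq f^{p-1}I\subseteq I^{[p]}$, so
$f^{p-1}(I:g)\subseteq I^{[p]}:g^p=(I:g)^{[p]}$. The other assertions follow
at once from the definition and \eqref{eq:flat}.
\end{proof}

\begin{lem}\label{lem:initial}
Suppose that $\ini(f)$ is squarefree and $I\subseteq S$ is $f$-compatible.
\begin{enumerate}
\item Each minimal monomial generator of $\ini(I)$ divides $\ini(f)$. Hence
$\ini(I)$ is squarefree and $I$ is radical.
\item If $\ini(fg)$ is squarefree, then $I:g=I$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\mu$ be a minimal generator. By \eqref{eq:flat}, there is a monomial
$\nu\in\ini(I)$ such that $\nu^p$ divides $\ini(f)^{p-1}\mu$. If a variable
has exponent $a$ in $\nu$ and $b$ in $\mu$, then $pa\le p-1+b$, so $a\le b$.
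Thus $\nu$ divides $\mu$, and $\nu=\mu$ by minimality. So $\mu^{p-1}$ divides
$\ini(f)^{p-1}$.

(2) If $gx\in I$ with $x\ne0$, then a minimal generator of $\ini(I)$ divides
$\ini(g)\ini(x)$. It is coprime to $\ini(g)$ by (1), so it divides $\ini(x)$.
The ideals $I\subseteq I:g$ therefore have the same initial ideal, and are
equal.
\end{proof}

\begin{cor}\label{cor:split}
Let $f,\Delta\in S$ be homogeneous, with $\ini(f\Delta)$ squarefree.
\begin{enumerate}
\item There is an $S$-linear map $\varphi\colon S^{1/p}\to S$ such that
$\varphi(\Delta^{1/p})=1$ and $\varphi(I^{1/p})\subseteq I$ for every
$f$-compatible ideal $I$.
\item If $I\ne S$ is $f$-compatible and $(S/I)_\Delta$ is regular, then $S/I$
is strongly $F$-regular.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Put $g=f^{p-1}\Delta$. Every exponent in $\ini(g)$ is less than $p$, so
$g\notin\frakm^{[p]}$, that is, $g^{1/p}\notin\frakm S^{1/p}$. By the graded
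Nakayama lemma, $g^{1/p}$ belongs to a basis of the free $S$-module
$S^{1/p}$. Choose an $S$-linear $\tau\colon S^{1/p}\to S$ with
$\tau(g^{1/p})=1$, and set $\varphi(x^{1/p})=\tau((f^{p-1}x)^{1/p})$. If
$x\in I$, then $(f^{p-1}x)^{1/p}\in IS^{1/p}$, so $\varphi(x^{1/p})\in I$.

(2) By Lemma~\ref{lem:initial}, the ring $R=S/I$ is reduced and $\Delta$ is a
nonzerodivisor on it. Apply Theorem~\ref{thm:quoted}(1) to the map
$R^{1/p}\to R$ induced by $\varphi$.
\end{proof}

The following lemma is what allows us to start with no knowledge of the
associated primes of the nullcone ideal.

\begin{lem}[Adding one equation]\label{lem:key}
Let $f,\Delta,\Delta',d\in S$, with $\ini(f\Delta\Delta')$ squarefree. Let
$J\subseteq S$ be $f$-compatible, and put $I=J+(d)$. If $IS_\Delta$ and
$IS_{\Delta'}$ are $f$-compatible, then so is $I$.
\end{lem}

\begin{proof}
Put $\fraka=(\Delta,\Delta')$. We claim that $I:\fraka=I$. Given
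$x\in I:\fraka$, choose $a,a'\in S$ with
\[
\Delta x\equiv ad\quad\text{and}\quad\Delta'x\equiv a'd\pmod J.
\]
Then $(\Delta'a-\Delta a')d\in J$, so $\Delta'a$ lies in
$L=(J:d)+(\Delta)$. The ideal $L$ is $f\Delta$-compatible by
Lemma~\ref{lem:basic}, so $a\in L:\Delta'=L$ by Lemma~\ref{lem:initial}(2).
Hence $ad\equiv\Delta bd\pmod J$ for some $b\in S$, and $\Delta(x-bd)\in J$.
By Lemma~\ref{lem:initial}(2) again, $x-bd\in J$. This proves the claim.

The claim and \eqref{eq:flat} give $I^{[p]}:\fraka^{[p]}=I^{[p]}$. By the
hypothesis on the two localizations, for large $N$ we have
\[
f^{p-1}I\ \subseteq\ I^{[p]}:(\fraka^{[p]})^N\ =\ I^{[p]}.\qedhere
\]
\end{proof}

\section{Strong $F$-regularity of the symplectic nullcone}

\subsection{Notation}
Let $\KK$ be any field and $S=\KK[Y]$. Write $U=(u_{k,i})$ for the top $t$
rows of $Y$ and $V=(v_{k,i})$ for the bottom $t$ rows. Then
$Y^\tr\Omega Y=U^\tr V-V^\tr U$, so $\frakP$ is generated by
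\[
d_{i,j}=\sum_{k=1}^t(u_{k,i}v_{k,j}-u_{k,j}v_{k,i}),\qquad 1\le i<j\le n.
\]
Following \cite{PTW}, put
\[
f=\prod_{1\le j-i\le t}d_{i,j}.
\]
When $n\ge t$, the number of factors is
\[
h=\sum_{k=1}^t(n-k)=\binom t2+t(n-t).
\]
In that case, let $\Delta$ be the determinant of the first $t$ columns of
$V$, and $\Delta'$ the determinant of the last $t$ columns of $U$.

\subsection{Inverting a minor}

\begin{lem}\label{lem:chart}
Let $n\ge t$, and let $\delta$ be $\Delta$ or $\Delta'$. Then
$\frakP S_\delta$ is generated by $h$ elements, and $(S/\frakP)_\delta$ is
regular.
\end{lem}

\begin{proof}
Exchanging $U$ with $V$ and permuting the columns of $Y$ both preserve
$\frakP$, so we may take $\delta=\Delta$. Put $T=\KK[V]_\Delta$, and choose
$M\in\GL_n(T)$ with $VM=(\II\ \ 0)$. Write $UM=(A\ \ B)$, with $A$ of size
$t\times t$. Since $M$ is invertible, $S_\Delta=T[U]$ is the polynomial ring
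over $T$ in the entries of $A$ and $B$, and $\frakP S_\Delta$ is generated by
the entries of
\[
M^\tr(U^\tr V-V^\tr U)M=
\begin{pmatrix}A^\tr-A&-B\\ B^\tr&0\end{pmatrix}.
\]
Up to sign, the nonzero entries are the $\binom t2$ differences
$a_{i,j}-a_{j,i}$ with $i<j$ and the $t(n-t)$ entries of $B$. The quotient by
them is a polynomial ring over the regular ring $T$.
\end{proof}

\subsection{Choosing the weights}
Give the variables the weights
\[
\wt(u_{k,i})=-2ki-k^2,\qquad \wt(v_{k,j})=2kj.
\]
Order monomials by degree, then by total weight, and then lexicographically.

\begin{exa}
Take $t=2$ and $n=4$. The left matrix lists the weights of the entries of
$Y$. The right one shows, for each entry, the factor of $f\Delta\Delta'$
whose initial monomial contains it.
\[
\begin{pmatrix}
-3&-5&-7&-9\\ -8&-12&-16&-20\\ 2&4&6&8\\ 4&8&12&16
\end{pmatrix}
\qquad\qquad
\begin{pmatrix}
d_{1,2}&d_{2,3}&d_{3,4}&\Delta'\\
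d_{1,3}&d_{2,4}&\Delta'&\cdot\\
\Delta&d_{1,2}&d_{2,3}&d_{3,4}\\
\cdot&\Delta&d_{1,3}&d_{2,4}
\end{pmatrix}
\]
\end{exa}

\begin{lem}\label{lem:order}
The monomial $\ini(f)$ is squarefree. If $n\ge t$, so is
$\ini(f\Delta\Delta')$.
\end{lem}

\begin{proof}
Let $\ell=j-i$, with $1\le\ell\le t$. The terms of $d_{i,j}$ have weights
\[
\wt(u_{k,i}v_{k,j})=\ell^2-(k-\ell)^2,\qquad
\wt(u_{k,j}v_{k,i})=\ell^2-(k+\ell)^2.
\]
Hence $\ini(d_{i,i+\ell})=u_{\ell,i}v_{\ell,i+\ell}$, and
\[
\ini(f)=\prod_{k+i\le n}u_{k,i}\ \prod_{k<j}v_{k,j}.
\]
For a permutation $\sigma$ of $\{1,\dots,t\}$, the terms
$\prod_kv_{k,\sigma(k)}$ of $\Delta$ and $\prod_ku_{k,n+1-\sigma(k)}$ of
$\Delta'$ have weight $-\sum_k(k-\sigma(k))^2$, up to additive constants
independent of $\sigma$. So $\ini(\Delta)=\prod_kv_{k,k}$ and
$\ini(\Delta')=\prod_ku_{k,n+1-k}$, and none of these variables divides
$\ini(f)$.
\end{proof}

\subsection{Proof of the main theorem}

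\begin{prop}\label{prop:compatible}
If $\KK$ is $F$-finite of characteristic $p>0$, then $\frakP$ is
$f$-compatible.
\end{prop}

\begin{proof}
Use induction on $n$. If $n\le t+1$, every generator $d_{i,j}$ divides $f$,
and Lemma~\ref{lem:basic} applies.

Let $n>t+1$. Let $J$ be the sum of the nullcone ideals of the first $n-1$
columns and of the last $n-1$ columns of $Y$, so that
\[
\frakP=J+(d_{1,n}).
\]
The analogues of $f$ for these two submatrices divide $f$. So $J$ is
$f$-compatible, by induction and Lemma~\ref{lem:basic}(2). Since
$f\in\frakP^h$, Lemmas \ref{lem:chart} and \ref{lem:basic}(1) show that
$\frakP S_\Delta$ and $\frakP S_{\Delta'}$ are $f$-compatible. By
Lemma~\ref{lem:order} we may apply Lemma~\ref{lem:key}, which completes the
induction.
\end{proof}

\begin{thm}\label{thm:main}
Let $t,n\ge1$, let $Y$ be a generic $2t\times n$ matrix over a field $\KK$,
and let $S=\KK[Y]$.
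\begin{enumerate}
\item For $\KK$ $F$-finite of characteristic $p>0$, the ring $S/\frakP$ is
strongly $F$-regular.
\item For $\KK$ of characteristic zero, the ring $S/\frakP$ has rational
singularities.
\item For every $\KK$, the initial ideal of $\frakP$ in the order above is
squarefree.
\end{enumerate}
\end{thm}

\begin{proof}
(1) If $n\ge t$, Proposition~\ref{prop:compatible} and Lemmas
\ref{lem:chart} and \ref{lem:order} supply the hypotheses of
Corollary~\ref{cor:split}(2). If $n<t$, adjoining columns to $Y$ and then
setting them to zero exhibits $S/\frakP$ as an algebra retract of the
nullcone with $t$ columns, and Theorem~\ref{thm:quoted}(2) applies.

(2) By (1), Theorem~\ref{thm:quoted}(3) applies to $\ZZ[Y]/(Y^\tr\Omega Y)$.

(3) Initial ideals are unchanged by field extension, so it suffices to treat
prime fields. Over $\FF_p$, combine Proposition~\ref{prop:compatible} with
Lemmas \ref{lem:order} and \ref{lem:initial}(1). Over $\QQ$, run Buchberger's
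algorithm on the $d_{i,j}$. Only finitely many nonzero coefficients occur, so
for large $p$ the whole computation reduces modulo $p$. For such $p$, the
initial ideals over $\QQ$ and $\FF_p$ have the same monomial generators.
\end{proof}

\begin{rmk}
Strongly $F$-regular rings and rings with rational singularities are normal
and Cohen--Macaulay, and a normal standard graded $\KK$-algebra is a domain.
Applying the theorem over $\overline\KK$ and descending, we find that
$S/\frakP$ is a Cohen--Macaulay normal domain over every field. By
Lemma~\ref{lem:chart}, $\frakP$ has height $h$ when $n\ge t$. These facts,
due to \cite{KS,HJPS}, were not used above.
\end{rmk}

\section{The varieties of complexes and the generic nullcone}

\subsection{Background}
Now let $Y=(y_{i,k})$ and $Z=(z_{k,j})$ be generic matrices of sizes
$m\times t$ and $t\times n$, let $S=\KK[Y,Z]$, and let $\frakp_{r,s}$ be as
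in the introduction. Until Theorem~\ref{thm:complexes}, assume that $m,n>t$.
We use the following classical result.

\begin{thm}[\cite{DCS,Hu,MS}]\label{thm:classical}
Over any field, and for $r+s\le t$, the ideal $\frakp_{r,s}$ is prime of
height $(m-r)(t-r)+(n-s)(t-s)+rs$. Moreover,
$(YZ)=\bigcap_{r+s=t}\frakp_{r,s}$.
\end{thm}

\subsection{The weights and the splitting}
Write $c_{i,j}$ for the entries of $YZ$. For $1\le a<m$, let $\alpha_a$ be
the minor of $Y$ on the first $\min(a,t)$ columns and on consecutive rows
beginning with row $m+1-a$. For $1\le b<n$, let $\beta_b$ be the minor of $Z$
on the first $\min(b,t)$ rows and on consecutive columns beginning with
column $n+1-b$. Put $\alpha_0=\beta_0=1$ and
\[
f_{r,s}=\prod_{i+j\le t+1}c_{i,j}\ \prod_{r<a<m}\alpha_a\
\prod_{s<b<n}\beta_b.
\]
The polynomial $f_{0,0}$ is the one used in \cite{PTW}. Order monomials as
before, using the weights
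\[
\wt(y_{i,k})=2ik,\qquad \wt(z_{k,j})=2k(j-1)-k^2.
\]

\begin{lem}\label{lem:orderGL}
The monomial $\ini(f_{0,0})$ is squarefree.
\end{lem}

\begin{proof}
With $\ell=i+j-1\le t$, the term $y_{i,k}z_{k,j}$ of $c_{i,j}$ has weight
$\ell^2-(k-\ell)^2$. So $\ini(c_{i,j})=y_{i,\ell}z_{\ell,j}$. Either factor
determines $(i,j)$, and $\ell\ge i,j$. As in Lemma~\ref{lem:order}, the
initial monomial of a minor of $Y$ or $Z$ is the product along its main
diagonal. For $\alpha_a$ this involves only variables $y_{i,k}$ with
$i-k=m-a>0$, and for $\beta_b$ only variables $z_{k,j}$ with $j-k=n-b>0$.
Thus no variable is used twice.
\end{proof}

\begin{lem}\label{lem:compatibleGL}
If $\KK$ is $F$-finite of characteristic $p>0$ and $r+s\le t$, then
$\frakp_{r,s}$ is $f_{r,s}$-compatible.
\end{lem}

\begin{proof}
We have $\frakp_{r,s}=\frakp_{r,t-r}+\frakp_{t-s,s}$, and both $f_{r,t-r}$
and $f_{t-s,s}$ divide $f_{r,s}$. So we may assume that $r+s=t$. Put
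$\frakp=\frakp_{r,s}$.

The matrix $Y$ has rank at most $r$ over the residue field of $S_\frakp$. Row
operations over $S_\frakp$ therefore move $\ell-r$ rows of any square
submatrix of size $\ell\ge r$ into the maximal ideal, and its determinant
lies in $\frakp^{\ell-r}S_\frakp$. The same holds for $Z$ and $s$. Adding the
contributions of all factors gives $f_{r,s}\in\frakp^hS_\frakp$, where now
\[
h=\binom{t+1}2+\binom s2+(m-t)s+\binom r2+(n-t)r=ms+nr-rs.
\]
This is the height of $\frakp$, so $\frakp S_\frakp$ is generated by $h$
elements. By Lemma~\ref{lem:basic}(1) and \eqref{eq:flat}, there is
$x\notin\frakp$ with
$f_{r,s}^{p-1}\frakp\subseteq\frakp^{[p]}:x^p=(\frakp:x)^{[p]}=\frakp^{[p]}$.
\end{proof}

\subsection{The result}

\begin{thm}\label{thm:complexes}
Let $m,t,n$ be arbitrary positive integers, and let $r,s$ range over the
nonnegative integers with $r+s\le t$.
\begin{enumerate}
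\item The rings $S/\frakp_{r,s}$ are strongly $F$-regular if $\KK$ is
$F$-finite of characteristic $p>0$, and have rational singularities if $\KK$
has characteristic zero.
\item If $\KK$ is $F$-finite of characteristic $p>0$, there is one splitting
$\varphi$ of $S\subseteq S^{1/p}$ such that $\varphi(I^{1/p})\subseteq I$ for
$I=(YZ)$ and for every $I=\frakp_{r,s}$. In particular, $S/(YZ)$ is $F$-pure.
\item For every $\KK$, the ideals $\frakp_{r,s}$ and $(YZ)$ have squarefree
initial ideals in the order above.
\end{enumerate}
\end{thm}

\begin{proof}
As in \cite{PTW}, we may enlarge the matrices. Adjoin rows to $Y$ and columns
to $Z$ to get a ring $S'\supseteq S$, and let $\rho\colon S'\to S$ set the
new variables to zero. Each of our ideals $I$ and its counterpart $I'$
satisfy $I\subseteq I'$ and $\rho(I')=I$. So $S/I$ is an algebra retract of
$S'/I'$, and a splitting $\varphi'$ as in (2) for $S'$ gives the splitting
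$\rho\circ\varphi'|_{S^{1/p}}$ for $S$. Also $\ini(I)=\ini(I')\cap S$, since
$\ini(\rho(g))=\ini(g)$ whenever $\ini(g)\in S$. The passage between
characteristics is as in Theorem~\ref{thm:main}. Hence we may assume that
$m,n>t$ and that $\KK$ is $F$-finite of characteristic $p>0$.

Every $\frakp_{r,s}$ is $f_{0,0}$-compatible by Lemma~\ref{lem:compatibleGL},
and hence so is the intersection $(YZ)$. In view of Lemma~\ref{lem:orderGL},
Corollary~\ref{cor:split}(1) with $\Delta=1$ gives (2), and
Lemma~\ref{lem:initial}(1) gives (3).

For (1), take $\Delta=\alpha_r\beta_s$. Then $f_{r,s}\Delta$ divides
$f_{0,0}$, so its initial monomial is squarefree. Over $\overline\KK$, the
ideal $\frakp_{r,s}$ defines an integral variety. Its points at which the two
matrices have ranks exactly $r$ and $s$ form an open subset. This subset is a
single orbit of $\GL_m\times\GL_t\times\GL_n$, so it is smooth, and it
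contains the locus $\Delta\ne0$. Thus $(S/\frakp_{r,s})_\Delta$ is regular,
and Corollary~\ref{cor:split}(2) applies with $f=f_{r,s}$.
\end{proof}

\begin{thebibliography}{HJPS23}

\bibitem[AKV23]{AKV}
M.~Amalore Nambi, N.~Kumar, and C.~Venugopal,
\emph{(Almost) complete intersection Lov\'asz--Saks--Schrijver ideals and
regularity of their powers}, arXiv:2305.09190.

\bibitem[CW19]{CW}
A.~Conca and V.~Welker,
\emph{Lov\'asz--Saks--Schrijver ideals and coordinate sections of
determinantal varieties}, Algebra Number Theory \textbf{13} (2019), 455--484.

\bibitem[DCP76]{DCP}
C.~De Concini and C.~Procesi,
\emph{A characteristic free approach to invariant theory},
Adv. Math. \textbf{21} (1976), 330--354.

\bibitem[DCS81]{DCS}
C.~De Concini and E.~Strickland,
\emph{On the variety of complexes}, Adv. Math. \textbf{41} (1981), 57--77.

\bibitem[Fed83]{Fe}
R.~Fedder, \emph{$F$-purity and rational singularity},
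Trans. Amer. Math. Soc. \textbf{278} (1983), 461--480.

\bibitem[Gla96]{Gl}
D.~Glassbrenner, \emph{Strong $F$-regularity in images of regular rings},
Proc. Amer. Math. Soc. \textbf{124} (1996), 345--353.

\bibitem[HH89]{HH}
M.~Hochster and C.~Huneke, \emph{Tight closure and strong $F$-regularity},
M\'em. Soc. Math. France \textbf{38} (1989), 119--133.

\bibitem[HJPS23]{HJPS}
M.~Hochster, J.~Jeffries, V.~Pandey, and A.~K.~Singh,
\emph{When are the natural embeddings of classical invariant rings pure?},
Forum Math. Sigma \textbf{11} (2023), Paper No.~e67.

\bibitem[Hun81]{Hu}
C.~Huneke, \emph{The arithmetic perfection of Buchsbaum--Eisenbud varieties
and generic modules of projective dimension two},
Trans. Amer. Math. Soc. \textbf{265} (1981), 211--233.

\bibitem[JPS26]{JPS}
J.~Jeffries, V.~Pandey, and A.~K.~Singh,
\emph{The variety of nilpotent matrices is $F$-regular}, arXiv:2607.13787.

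\bibitem[Knu09]{Kn}
A.~Knutson, \emph{Frobenius splitting, point-counting, and degeneration},
arXiv:0911.4941.

\bibitem[KR15]{KR}
R.~Kinser and J.~Rajchgot, \emph{Type $A$ quiver loci and Schubert
varieties}, J. Commut. Algebra \textbf{7} (2015), 265--301.

\bibitem[KS14]{KS}
H.~Kraft and G.~W.~Schwarz, \emph{Representations with a reduced null cone},
in: Symmetry: representation theory and its applications, Progr. Math.
\textbf{257}, Birkh\"auser/Springer, 2014, 419--474.

\bibitem[KV23]{KV}
M.~Koley and M.~Varbaro, \emph{Gr\"obner deformations and
$F$-singularities}, Math. Nachr. \textbf{296} (2023), 2903--2917.

\bibitem[Lor23a]{Lor1}
A.~C.~L\H{o}rincz, \emph{On the collapsing of homogeneous bundles in
arbitrary characteristic}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{56}
(2023), 1313--1337.

\bibitem[Lor23b]{Lor2}
A.~C.~L\H{o}rincz, \emph{Singularities of orthogonal and symplectic
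determinantal varieties}, arXiv:2311.07549.

\bibitem[MS83]{MS}
C.~Musili and C.~S.~Seshadri, \emph{Schubert varieties and the variety of
complexes}, in: Arithmetic and geometry, Vol.~II, Progr. Math. \textbf{36},
Birkh\"auser, 1983, 329--359.

\bibitem[MT99]{MT}
V.~B.~Mehta and V.~Trivedi, \emph{Variety of complexes and $F$-splitting},
J. Algebra \textbf{215} (1999), 352--365.

\bibitem[PTW25]{PTW}
V.~Pandey, Y.~Tarasova, and U.~Walther,
\emph{On the natural nullcones of the symplectic and general linear groups},
J. Lond. Math. Soc. \textbf{111} (2025), Paper No.~e70078; arXiv:2310.01816.

\bibitem[Sec21]{Se}
L.~Seccia, \emph{Knutson ideals of generic matrices}, arXiv:2101.06496.

\bibitem[Smi97]{Sm}
K.~E.~Smith, \emph{$F$-rational rings have rational singularities},
Amer. J. Math. \textbf{119} (1997), 159--180.

\end{thebibliography}

\end{document}
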